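\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[a4paper,left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\dth}{d_\pi\theta}

\title[Torelli for singular cubic threefolds]{A Torelli theorem for compactified intermediate Jacobians of singular cubic threefolds}
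\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A cubic threefold with isolated singularities is a hyperplane section of a smooth cubic fourfold. It therefore has a compactified intermediate Jacobian, which is a fiber of a Lagrangian fibration of $OG10$-type. We prove that this fiber, with its theta polarization, determines the cubic unless the cubic is a cone. The cubic is recovered as the tangent cone at a distinguished triple point of the theta divisor. This extends the theorems of Clemens--Griffiths, Mumford and Beauville to singular cubics, including those with corank $3$ singularities and those for which the fiber is reducible.
\end{abstract}

\maketitle

\subsection{The introduction}
Fix a smooth complex cubic fourfold $X\subset\bP^5$. For $b\in B\coloneqq(\bP^5)^\vee$, write $H_b$ for the corresponding hyperplane and $Y_b\coloneqq X\cap H_b$. Over $U\coloneqq B\setminus X^\vee$, the intermediate Jacobians of the $Y_b$ form the Lagrangian fibration $\pi_U\colon J_U\to U$ of Donagi and Markman \cite{DM96}. Each of its fibers remembers the threefold it came from, by the Torelli theorem of Clemens and Griffiths \cite{CG72}. Mumford \cite{Mum74} and Beauville \cite{Bea82} made this explicit. The differences of lines on $Y_b$ sweep out a theta divisor whose only singular point is the origin, and the tangent cone there is $Y_b$. We denote the family of these divisors by $\Theta_U\subset J_U$.

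Laza, Sacc\`a and Voisin \cite{LSV17} compactified $J_U$ to a hyperk\"ahler manifold for general $X$, and Sacc\`a \cite{Sac23} did so for every smooth $X$. Dutta and Marquand \cite{DuM25} showed that the fibers can be taken to be irreducible compactified Prym varieties when $X$ is \textbf{very good}, meaning that it has no plane, no cubic scroll and no hyperplane section with a corank $3$ singularity. As $X$ varies, the $Y_b$ run through all cubic threefolds with isolated singularities. It is thus natural to ask whether the singular fibers also remember their threefolds.

The Hodge structure on $H^3(Y_b)$ does not. For instance, a general linear combination of $x_0x_1x_2$, $x_1^3$, $x_2^3$, $x_3^3$, $x_1x_4^2$, $x_2x_4^2$ defines a cubic with a single singular point, of type $E_6$. Cubics with this singularity have at least $10-6=4$ moduli, while their $H^3$ is that of an abelian surface. We show that the compactified fiber retains the lost information.

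\begin{theorem}\label{thm:torelli}
Let $X$ and $X'$ be smooth cubic fourfolds, with nef models $(M,\Theta)$ and $(M',\Theta')$ as in Definition~\ref{def:nef}. Let $Y_b\subset X$ and $Y'_{b'}\subset X'$ be hyperplane sections, and assume that $Y_b$ is not a cone. Suppose that there is an isomorphism of fibers $M_b\simeq M'_{b'}$ under which the restrictions of $\cO(\Theta)$ and $\cO(\Theta')$ are algebraically equivalent. Then $Y_b$ and $Y'_{b'}$ are projectively equivalent.
\end{theorem}

Here a \textbf{cone} is a projective hypersurface whose equation omits a variable in suitable coordinates. In particular, hyperplanes are cones. Hyperk\"ahler compactifications of $J_U$ need not be unique, and we use those adapted to the theta divisor.

\begin{definition}\label{def:nef}
A \textbf{nef model} for $X$ is a projective hyperk\"ahler manifold $M$ with a morphism $\pi\colon M\to B$ restricting to $\pi_U$ over $U$, such that the closure $\Theta$ of $\Theta_U$ is $\pi$-nef.
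\end{definition}

Every smooth $X$ has a nef model, and every hyperk\"ahler compactification with irreducible fibers is one (Lemma~\ref{lem:models}). A cone over a cubic surface contains planes, so it does not lie in a very good cubic fourfold. Theorem~\ref{thm:torelli} therefore applies to all the compactified Prym varieties of \cite{LSV17,DuM25}.

\begin{corollary}\label{cor:prym}
Let $X$ be very good, and let $\overline J\to B$ be the fibration of \cite[Theorem 1]{DuM25}. For every $b\in B$, the polarized fiber $\overline J_b$ determines $Y_b$ up to projective equivalence.
\end{corollary}

The main step is a version of the theorem of Mumford and Beauville for singular fibers. Put $\Theta_b\coloneqq\Theta\cap M_b$, and let $M_b^{\sm}$ be the smooth locus of the scheme $M_b$. Tangent cones are always projectivized. For $x\in M_b^{\sm}$, the symplectic form identifies $\bP(T_xM_b)$ with $H_b$; see \S\ref{sec:models}.

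\begin{theorem}\label{thm:sing}
Let $M$ be a nef model for a smooth cubic fourfold, and let $b\in B$.
\begin{enumerate}
\item If $Y_b$ is not a cone, then the zero section extends over $b$ and meets $M_b$ in a point $0_b\in M_b^{\sm}$. The divisor $\Theta_b$ has multiplicity three at $0_b$, with tangent cone $Y_b\subset H_b$.
\item Let $x\in\Theta_b\cap M_b^{\sm}$ be a point at which $\Theta_b$ has dimension four. If the tangent cone of $\Theta_b$ at $x$ has a reduced component that is not a cone, then $Y_b$ is not a cone and $x=0_b$.
\end{enumerate}
\end{theorem}

This also says what can be recovered from less data.

\begin{corollary}\label{cor:less}
Consider cubic threefolds with isolated singularities that are not cones, and the corresponding fibers of nef models.
\begin{enumerate}
\item The abstract scheme $\Theta_b\cap M_b^{\sm}$ determines $Y_b$.
\item The unpolarized scheme $M_b$ determines $Y_b$ up to countably many possibilities.
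\end{enumerate}
\end{corollary}

Intermediate Jacobians of one-nodal cubics were studied in \cite{CG72,CM78}. The papers \cite{CML09,CMGHL21} extend the period map to compactifications of $\mathcal A_5$, after blowing up the moduli space of cubics. The limits obtained there depend in general on a smoothing of the singular cubic. For curves, the closest analogue of Theorem~\ref{thm:torelli} is the Torelli theorem for stable curves of Caporaso and Viviani \cite{CV11}.

\begin{remark}
Two questions are not settled here. Theorem~\ref{thm:sing} shows that the polarized fiber detects whether $Y_b$ is a cone, but we do not show that it distinguishes two cones. We also do not address the converse of Theorem~\ref{thm:torelli}, namely how far $M_b$ is independent of $X$ and of the nef model.
\end{remark}

\subsection{The new input}
We use no description of the singular fibers. As in Andreotti's proof of the Torelli theorem for curves \cite{And58}, we study the Gauss map of the theta divisor, but we do so on the total space $M$. There the Gauss map is the projection to $B$ of the characteristic direction of $\Theta$. Sacc\`a \cite{Sac23} found that $\Theta$ is ruled by rational curves lying over lines of $B$. This ruling controls, in codimension one, two sections of line bundles: the third derivative of the theta function along the zero section, and its first derivative along the fibers. Since $\Theta$ is $\pi$-nef, the negativity lemma extends this control to every fiber.

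\subsection{The models}\label{sec:models}
We begin with the results that we quote. For smooth $Y$, the residue map identifies $H^0(Y,\cO_Y(1))$ with $H^{2,1}(Y)=T_0J(Y)^\vee$. Note also that $T_B(-1)$ has fiber $H^0(H_b,\cO(1))$ at $b$, so that $\bP(T_b^\vee B)=H_b$.

\begin{itemize}
\item[(F1)] For $b\in U$, the divisor $\Theta_b$ is irreducible and defines the principal polarization. Its only singular point is $0$, which is a triple point with tangent cone $Y_b$ \cite{Bea82}.
\item[(F2)] The isomorphism $T_bB\simeq H^{2,1}(Y_b)$ induced by the symplectic form of $J_U$ is the residue isomorphism, up to a scalar \cite{DM96}, \cite[\S1]{LSV17}.
\item[(F3)] For every smooth $X$, the fibration $\pi_U$ and its symplectic form extend to a projective hyperk\"ahler manifold of $OG10$-type \cite{Sac23}. On any manifold of this type, $\chi(L)=\binom{q(L)/2+6}{5}$ for every line bundle $L$, where $q$ is the Beauville--Bogomolov form \cite{RO24}.
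\item[(F4)] A Lagrangian fibration $\pi\colon M\to B$ of a projective hyperk\"ahler manifold is flat, and $R^i\pi_*\cO_M\simeq\Omega_B^i$ for all $i$ \cite{Mat00,Mat05}.
\item[(F5)] Let $E$ be a prime divisor with $q(E)<0$ on a projective hyperk\"ahler manifold. A dense Zariski open subset of $E$ has a proper fibration whose general fiber $R$ is a smooth rational curve, or a union of two homologous ones. Moreover, $\alpha\cdot R=-2q(E,\alpha)/q(E)$ for all $\alpha\in H^2$ \cite[Corollary 3.6]{Mar13}; see also \cite[Proposition 6.2]{Mar11}.
\item[(F6)] Let $h$ be a proper birational morphism of normal varieties. An effective Cartier divisor that is $h$-exceptional and $h$-nef is zero \cite[Lemma 3.39]{KM98}.
\end{itemize}

Birational hyperk\"ahler manifolds are deformation equivalent, so every nef model is of $OG10$-type. We write $f$ for the class of $\pi^*\cO_B(1)$.

\begin{lemma}\label{lem:models}
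Every smooth cubic fourfold has a nef model. If a hyperk\"ahler compactification $\pi\colon M\to B$ of $\pi_U$ has irreducible fibers, then $\Theta$ is $\pi$-ample.
\end{lemma}

\begin{proof}
Take the compactification of (F3) and run a $(K+\epsilon\Theta)$-minimal model program with scaling over $B$. It terminates by \cite{BCHM10}, because $\Theta$ is big over $B$. Each step contracts only curves contained in $\Theta$, and is an isomorphism over $U$. Since $\Theta$ is irreducible and dominates $B$, no divisor is contracted. The steps are therefore flops. The result is $\bQ$-factorial and terminal with trivial canonical class, so it is a hyperk\"ahler manifold by \cite[Proposition 6.5]{GLR13}.

For the second claim, let $A$ be ample, and choose $c>0$ such that $N\coloneqq A-c\Theta$ satisfies $q(N,f)=0$. The Fujiki relation gives $N\cdot A^4\cdot f^5=N^2\cdot A^3\cdot f^5=0$. On an irreducible fiber, the Hodge index theorem \cite[Theorem 9.6.3]{Kle05} shows that $N$ is numerically trivial. Hence $\Theta$ is ample on every fiber.
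\end{proof}

From now on $M$ is a nef model, and $\theta$ is a section of $\cO(\Theta)$ with divisor $\Theta$. The symplectic form defines a map
\[
a\colon\pi^*\Omega_B^1\longrightarrow T_M,
\]
sending $dg$ to the Hamiltonian vector field of $g\circ\pi$. These vector fields commute and preserve each fiber. The map $a_x$ is injective exactly when $\pi$ is smooth at $x$. In that case it identifies $T_b^\vee B$ with $T_xM_b$, where $b=\pi(x)$. Thus $M_b^{\sm}$ has trivial tangent bundle, and $\bP(T_xM_b)=H_b$. In particular, $M_b^{\sm}$ contains no complete rational curve. By (F2), this identification agrees with the one in (F1) when $b\in U$.

The last part of the next lemma is due to Sacc\`a \cite{Sac23}. We include a proof that applies to every nef model.

\begin{lemma}\label{lem:theta}
Let $b\in B$ and $L_b\coloneqq\cO(\Theta)|_{M_b}$.
\begin{enumerate}
\item The space $H^0(M_b,L_b)$ has dimension one and is spanned by $\theta$.
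\item Every line bundle algebraically equivalent to $L_b$ is the pullback of $L_b$ by an automorphism of $M_b$.
\item We have $q(\Theta)=-2$ and $q(\Theta,f)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By relative Kawamata--Viehweg vanishing, $R^i\pi_*\cO(\Theta)=0$ for $i>0$. As $\pi$ is flat, $\pi_*\cO(\Theta)$ is a line bundle whose formation commutes with base change. Its section $\theta$ has no zeros, since $\Theta$ does not contain the preimage of a divisor of $B$. This proves (1), and shows that $\pi_*\cO(\Theta)\simeq\cO_B$. By (F3),
\[
\binom{q(\Theta)/2+t\,q(\Theta,f)+6}{5}=\chi\bigl(\cO(\Theta)\otimes\pi^*\cO_B(t)\bigr)=\binom{t+5}{5}
\]
for all integers $t$. Comparing the two highest coefficients gives (3).

For (2), the Hamiltonian flows give an action $\xi\mapsto\tau_\xi$ of the vector group $T_b^\vee B$ on $M_b$. The flows of local functions on $B$ act on the locally free sheaf $R^1\pi_*\cO_M$. They act trivially over $U$, hence everywhere. By (F4) and base change, $\tau_\xi$ acts trivially on $H^1(M_b,\cO)$, and so on $\Pic^0(M_b)$. It follows that
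\[
T_b^\vee B\longrightarrow\Pic^0(M_b),\qquad \xi\longmapsto\tau_\xi^*L_b\otimes L_b^{-1},
\]
is a homomorphism of connected complex Lie groups. Up to a nonzero scalar, its differential is the fiber at $b$ of the map $\Omega_B^1\to R^1\pi_*\cO_M$ given by contraction with $c_1(\Theta)$. This map is an isomorphism over $U$. Its source and target are isomorphic by (F4), so its determinant is a nonzero constant. The homomorphism is therefore surjective.
\end{proof}

\subsection{The ruling}
Let $\Gr$ be the Grassmannian of lines in $B$, and let
\[
\Fl\coloneqq\bP(T_B)=\{(b,\ell)\in B\times\Gr : b\in\ell\}.
\]
We denote by $\cT$ the tautological line subbundle of the pullback of $T_B$ to $\Fl$. A line $\ell$ through $b$ is the same as a hyperplane of $H_b$, namely the axis of the pencil $\ell$. Let $S_\ell$ be the intersection of this axis with $X$.

Composing $d\theta|_\Theta$ with $a$ gives the derivative of $\theta$ along the fibers,
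\[
\dth\in H^0\bigl(\Theta,\pi^*T_B\otimes\cO(\Theta)\bigr).
\]
It defines the \textbf{relative Gauss map}
\[
\gamma\colon\Theta\setminus\{\dth=0\}\longrightarrow\Fl.
\]
Let $\Lambda\subset\Theta\times\Fl$ be the closure of its graph. Over $b\in U$, the map $\gamma$ is the Gauss map of an ample divisor on an abelian variety, so it is dominant. Since $\Theta$ and $\Fl$ both have dimension nine, $\gamma$ is generically finite.

On the smooth locus of $\Theta$, the characteristic foliation is spanned by the Hamiltonian vector field $v_\theta$ of a local equation. Antisymmetry of the Poisson bracket gives
\begin{equation}\label{eq:char}
\dth=\pm\,d\pi(v_\theta).
\end{equation}
Hence $\dth(x)\neq0$ if and only if $\Theta$ is smooth at $x$ and its characteristic direction is not killed by $d\pi$. In that case $\gamma(x)$ is the image of this direction in $B$.

By Lemma~\ref{lem:theta}(3), we may apply (F5) to $\Theta$. A general fiber $R$ satisfies
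\[
f\cdot R=1,\qquad \Theta\cdot R=-2.
\]
It is thus irreducible and maps isomorphically onto a line $\ell\subset B$. We call these curves \textbf{rulings}. A holomorphic $2$-form on a $\bP^1$-bundle comes from the base, so the rulings are tangent to the characteristic foliation. By \eqref{eq:char}, we have $\gamma(x)=(\pi(x),\ell)$ at the points $x\in R$ where $\gamma$ is defined.

A \textbf{limit cycle} is a limit of rulings in the Chow variety of $M$. Its components are rational curves in $\Theta$. Exactly one of them, say $R'$, is not contracted by $\pi$. This component has multiplicity one and maps isomorphically onto a line. Since $\Theta$ is $\pi$-nef,
\begin{equation}\label{eq:limit}
\Theta\cdot R'\le-2.
\end{equation}

\begin{lemma}\label{lem:countable}
Let $(b,\ell)\in\Fl$, and suppose that $S_\ell$ is a cubic surface with at most rational double points. Then only countably many points $x\in\Theta$ satisfy $\dth(x)\neq0$ and $\gamma(x)=(b,\ell)$.
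\end{lemma}

\begin{proof}
We first show that such a point lies on a section of $\pi$ over $\ell$. Near $x$, the characteristic foliation is regular. Choose points $x_i\to x$ lying on rulings $R_i$, and pass to a subsequence for which the $R_i$ converge to a limit cycle. In a flow box around $x$, the local leaf through $x_i$ is contained in $R_i$. The local leaf through $x$ is then contained in the limit cycle. It is not contracted by $\pi$, so it lies in the component $R'$. By \eqref{eq:char}, the line $\pi(R')$ is $\ell$.

It remains to see that there are only countably many sections over $\ell$. Put $S\coloneqq S_\ell$. A member of the pencil can be singular at $y\in S$ only if $y\in\Sing(S)$ and its hyperplane is $T_yX$. By Bertini's theorem, $\ell$ meets $U$. By the Lang--N\'eron theorem \cite{LN59}, it suffices to show that the monodromy over $\ell\cap U$ has no invariants in $H^3(Y_t,\bQ)$.

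Let $\widetilde X$ be a resolution of the total space of the pencil that is an isomorphism over its smooth locus. It contains $X\setminus S$ and the smooth members $Y_t$. By the global invariant cycle theorem, an invariant class $\alpha$ comes from $H^3(\widetilde X,\bQ)$. The restriction of $\alpha$ to $Y_t\setminus S$ thus comes from $H^3(X\setminus S,\bQ)$. This group vanishes, because the last map in the exact sequence
\[
0=H^3(X,\bQ)\to H^3(X\setminus S,\bQ)\to H_4(S,\bQ)=\bQ\to H^4(X,\bQ)
\]
is injective. Hence $\alpha$ is in the image of $H^3_S(Y_t,\bQ)=H_3(S,\bQ)$. Since $S$ is a rational homology manifold with $H^1(S,\bQ)=0$, we get $\alpha=0$.
\end{proof}

\subsection{The triple point}
Let $Z\subset M$ be the closure of the zero section of $J_U$. Let $\widehat\Theta$ be the strict transform of $\Theta$ in the blow-up of $M$ along $Z$, and let $\cY\subset B\times X$ be the universal hyperplane section. We need a local computation.

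\begin{lemma}\label{lem:local}
\begin{enumerate}
\item Let $x\in\Theta_b\cap M_b^{\sm}$ be a point at which $\Theta_b$ has dimension four. Let $y$ be a smooth point of the tangent cone at $x$, taken with its scheme structure, and let $\ell$ correspond to the tangent hyperplane at $y$. Then $(x,(b,\ell))\in\Lambda$.
\item Let $V\subset B$ be an open set over which the conclusion of Theorem~\ref{thm:sing}(1) holds. Over $V$, the exceptional divisor of $\widehat\Theta$ is $\cY_V$. Let $(b,y)\in\cY_V$, with $y$ a smooth point of $Y_b$. Near $(b,y)$, the variety $\widehat\Theta$ is smooth, $\gamma$ extends to a morphism with $\gamma(b,y)=(b,T_yY_b)$, and $\dth$ has no zeros off the exceptional divisor.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose coordinates $t$ on $B$ and a local section of $\pi$ through $x$. Flowing from this section gives coordinates $(t,p)$ on $M$ in which $a(dt_i)=\partial/\partial p_i$, so that $\dth=\partial\theta/\partial p$. Let $G(p)$ be the leading form of $\theta(b,p)$, of degree $k$. Substituting $p=sy$, with $y$ in an affine chart of $H_b$, we find
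\[
\theta=s^k\bigl(G(y)+O(s)\bigr),\qquad \dth=s^{k-1}\bigl(\nabla G(y)+O(s)\bigr).
\]
Where $\nabla G(y)\ne0$, the hypersurface $G(y)+O(s)=0$ is smooth and transverse to $s=0$. This gives (1). For (2), flow from the zero section. The same formulas then hold with $t$ as a parameter, with $k=3$ and with $G$ an equation of $Y_t$.
\end{proof}

By (F1), part (2) applies to $V=U$.

\begin{proof}[Proof of Theorem~\ref{thm:sing}(1)]
The zero section is a rational map $B\dashrightarrow M$, defined outside a set of codimension two. Resolve it by a composition $\rho\colon\widetilde Z\to B$ of blow-ups with smooth centers, which is an isomorphism over its domain of definition. Let $\nu\colon\widetilde Z\to Z\subset M$ be the resulting morphism.

By (F1) and semicontinuity, $\theta$ vanishes to order at least three at every point of $Z$. Its third-order term is thus a section of $\nu^*(\Sym^3\Omega_M^1\otimes\cO(\Theta))$. Composing with $a$, we obtain
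\[
c\in H^0\bigl(\widetilde Z,\rho^*\Sym^3T_B\otimes\nu^*\cO(\Theta)\bigr).
\]
The equation of $X$, restricted to the hyperplanes $H_b$, is a nowhere vanishing section $F$ of $\Sym^3T_B\otimes\cO_B(-3)$. Over $U$, the sections $c$ and $F$ are proportional by (F1) and (F2). Therefore
\[
c=u\cdot\rho^*F,\qquad u\in H^0\bigl(\widetilde Z,\nu^*\cO(\Theta)\otimes\rho^*\cO_B(3)\bigr),
\]
and $u$ has no zeros over $U$. We claim that it has no zeros at all.

We first show that $u$ does not vanish along the strict transform of $X^\vee$. Let $(t,y)$ be a general point of $\cY$, and let $\ell$ be the pencil spanned by $H_t$ and $T_yX$. Choose points on rulings that converge in $\widehat\Theta$ to $(t,y)$. By Lemma~\ref{lem:local}(2), the images of these rulings converge to $\ell$. We get a limit cycle through $0_t$ whose component $R'$ lies over $\ell$. The abelian variety $M_t$ contains no rational curve, so $0_t\in R'$.

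Put $d\coloneqq\Theta\cdot R'$, so that $d\le-2$ by \eqref{eq:limit}. The restriction of $\dth$ to $R'$ is a section of
\[
T_B|_\ell\otimes\cO(d)\simeq\cO(d+2)\oplus\cO(d+1)^{\oplus4}
\]
that vanishes at $0_t$. It therefore vanishes identically, and $R'\subset Z$ by (F1). On the lift of $R'$ to $\widetilde Z$, the section $u$ has $d+3\le1$ zeros, counted with multiplicity. On the other hand, $\ell$ passes through the general point $[T_yX]$ of $X^\vee$, over which $\rho$ is an isomorphism. It is tangent to $X^\vee$ there, since all members of the pencil contain $y$. If $u$ vanished along $X^\vee$, it would have at least a double zero on the lift of $R'$, a contradiction.

The divisor of $u$ is thus effective and $\rho$-exceptional. It is $\rho$-nef because $\Theta$ is $\pi$-nef. By (F6) it is zero, as claimed.

Now let $x\in Z\cap M_b$. We have shown that the third-order term of $\theta$ at $x$, composed with $a_x\colon T_b^\vee B\to T_xM$, is an equation of $Y_b$. If $Y_b$ is not a cone, this forces $a_x$ to be injective. Hence $Z\cap M_b\subset M_b^{\sm}$. The set $Z\cap M_b$ is the image of $\rho^{-1}(b)$, which is rationally chain connected. As $M_b^{\sm}$ contains no complete rational curve, $Z\cap M_b$ is a single point $0_b$. By Zariski's main theorem, $Z\to B$ is an isomorphism near $b$. The equality $c=u\cdot\rho^*F$ then gives the multiplicity and the tangent cone of $\Theta_b$ at $0_b$.
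\end{proof}

\subsection{The Gauss map}
We now restrict the limits of tangent hyperplanes at the other singular points of $\Theta_b$.

\begin{proposition}\label{prop:gauss}
Let $(x,(b,\ell))\in\Lambda$ with $\dth(x)=0$. Suppose that $S_\ell$ is a cubic surface with at most rational double points that is disjoint from $\Sing(Y_b)$. Then $Y_b$ is not a cone, and $x=0_b$.
\end{proposition}

\begin{proof}
Choose a projective resolution $\widetilde\Theta\to\widehat\Theta$ on which $\gamma$ becomes a morphism $\widetilde\gamma\colon\widetilde\Theta\to\Fl$. We take it to be an isomorphism wherever $\widehat\Theta$ is smooth and $\gamma$ is regular. Let $\mu\colon\widetilde\Theta\to\Theta$ be the induced map. Then $\mu^*\dth$ is a section of the line bundle $\widetilde\gamma^*\cT\otimes\mu^*\cO(\Theta)$. Let $D$ be its divisor, whose support is $\mu^{-1}\{\dth=0\}$. Let $E\subset\widetilde\Theta$ be the closure of $\cY_U$. By (F1) and Lemma~\ref{lem:local}(2), it is the only component of $D$ that dominates $B$. Finally, let
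\[
\widetilde\Theta\xrightarrow{\ h\ }W\longrightarrow\Fl
\]
be the Stein factorization of $\widetilde\gamma$. The variety $W$ is normal, and $h$ is birational with connected fibers.

\smallskip
\emph{Step 1: $D$ does not dominate $\Gr$.}
The general fiber of $\widetilde\Theta\to\Gr$ is a curve. The strict transforms of the rulings are contracted by this map and cover a dense open set. Every component of a general fiber is therefore the strict transform of a ruling $R$, and is not contained in $D$. On such a curve $\widetilde\gamma^*\cT$ is the tangent bundle of a line. So $D$ has degree $2+\Theta\cdot R=0$ on it, and does not meet it.

\smallskip
\emph{Step 2: $h(D)\subset h(E)$.}
Let $D_1$ be a component of $D$ that is not contracted by $h$. Its image in $\Fl$ is a prime divisor that does not dominate $\Gr$. Since $\Fl\to\Gr$ is a $\bP^1$-bundle, this image is the preimage of a divisor of $\Gr$. A divisor of $\Gr$ is ample, so it contains lines through every point of $B$. Hence $D_1$ dominates $B$, and $D_1=E$.

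Thus $D$ is $h$-exceptional over $W\setminus h(E)$. A curve contracted by $h$ is contracted by $\widetilde\gamma$, and so maps into a fiber of $\pi$. Since $\Theta$ is $\pi$-nef, $D$ is $h$-nef. By (F6), $D$ is zero over $W\setminus h(E)$.

\smallskip
\emph{Step 3: the fiber of $h$ is a point.}
Lift $(x,(b,\ell))$ to a point $\widetilde x\in\widetilde\Theta$, and let $K$ be the fiber of $h$ through it. As $\widetilde x\in D$, Step 2 gives a point $e\in K\cap E$.

At a point $(t,y)\in\cY_U$ with $\widetilde\gamma(t,y)=(t,m)$, the axis of the pencil $m$ contains $y$ and lies in $T_yX$. This is a closed condition on $(y,m)\in X\times\Gr$. Passing to the limit at $e$, we see that $S_\ell$ is singular. If $Y_b$ were a cone, it would be a cone over a smooth cubic surface, and its hyperplane sections missing the vertex would be smooth. So $Y_b$ is not a cone.

By Theorem~\ref{thm:sing}(1), Lemma~\ref{lem:local}(2) applies near $b$. The point $e$ maps to a point $(b,y)\in\cY\subset\widehat\Theta$, and $y\in\Sing(S_\ell)$ by the same closed condition. By hypothesis $y$ is a smooth point of $Y_b$. Hence $\widetilde\Theta\to\widehat\Theta$ is an isomorphism near $e$.

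Consider the points of $K$ near $e$. They all map to $(b,\ell)$. Those on the exceptional divisor are singular points of $S_\ell$, so they are finite in number. The others are points of $\Theta$ with $\dth\ne0$, so they are countable by Lemma~\ref{lem:countable}. It follows that $e$ is isolated in $K$. Since $K$ is connected, $\widetilde x=e$, and therefore $x=0_b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sing}(2)]
Let $T\subset H_b$ be a reduced component of the tangent cone at $x$ that is not a cone. Then $T$ is not a hyperplane, so $\dth(x)=0$. By Lemma~\ref{lem:local}(1), we have $(x,(b,\ell))\in\Lambda$ for every $\ell$ in the dual variety $T^\vee$. It suffices to find one such $\ell$ satisfying the hypothesis of Proposition~\ref{prop:gauss}.

Since $T$ is not a cone, no point lies on all of its tangent hyperplanes. Thus the irreducible variety $T^\vee$ has positive dimension, and a general $\ell\in T^\vee$ gives a hyperplane missing the finite set $\Sing(Y_b)$. The surface $S_\ell$ then has isolated singularities. Indeed, write $Y_b=\{G=0\}$ and $S_\ell=Y_b\cap\{x_0=0\}$. The quadric $\partial G/\partial x_0$ has no zero on the projective set $\Sing(S_\ell)$, which is therefore finite. By \cite{BW79}, either $S_\ell$ has at most rational double points, or it is a cone over a smooth plane cubic.

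The second case occurs for only finitely many hyperplanes missing $\Sing(Y_b)$. To see this, let $y$ be the vertex. Near $y$, the threefold $Y_b$ is a graph $w=g(z)+O(|z|^4)$, where $g$ is a ternary cubic defining a smooth curve. The Hessian matrix of $g$ is linear in $z$, and is a nonzero matrix for every $z\neq0$. So $y$ is an isolated point of the locus where the second fundamental form of $Y_b$ vanishes. There are finitely many such points, and the hyperplane is $T_yY_b$.

Hence Proposition~\ref{prop:gauss} applies to a general $\ell\in T^\vee$.
\end{proof}

\subsection{The Torelli theorem}
The remaining statements follow by reading the cubic off the theta divisor.

\begin{proof}[Proof of Theorem~\ref{thm:torelli}]
Let $\varphi\colon M_b\to M'_{b'}$ be the given isomorphism. By Lemma~\ref{lem:theta}(2), after composing it with an automorphism of $M_b$ we may assume that it identifies the restrictions of $\cO(\Theta)$ and $\cO(\Theta')$. By Lemma~\ref{lem:theta}(1), it then maps the scheme $\Theta_b$ onto $\Theta'_{b'}$.

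By Theorem~\ref{thm:sing}(1), $\varphi(0_b)$ is a smooth point of $M'_{b'}$, and $d\varphi$ maps $Y_b$ onto the tangent cone of $\Theta'_{b'}$ at this point. The cubic $Y_b$ is integral, because its singularities are isolated, and it is not a cone. By Theorem~\ref{thm:sing}(2), $Y'_{b'}$ is not a cone and $\varphi(0_b)=0_{b'}$. The tangent cone at $0_{b'}$ is $Y'_{b'}$. Hence $d\varphi$ induces a projective equivalence $Y_b\simeq Y'_{b'}$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:prym} and~\ref{cor:less}]
The fibration of \cite[Theorem 1]{DuM25} has irreducible fibers, so it is a nef model by Lemma~\ref{lem:models}. No hyperplane section of a very good cubic fourfold is a cone. Corollary~\ref{cor:prym} is thus a case of Theorem~\ref{thm:torelli}.

At a singular point where $\Theta_b\cap M_b^{\sm}$ has dimension four, its Zariski tangent space is all of $T_xM_b$. The embedded tangent cone there depends only on the abstract scheme. So Corollary~\ref{cor:less}(1) follows from Theorem~\ref{thm:sing}. Part (2) follows from Theorem~\ref{thm:torelli}, because the group $\Pic(M_b)/\Pic^0(M_b)$ is countable.
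\end{proof}

\end{document}
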